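\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
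\newcommand{\bU}{\mathbf{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bnu}{\bm{\nu}}

\begin{document}

\title{Optimal conversion of density estimation into supervised learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A density can be estimated by attaching artificial responses to the observations and running a regression method. We determine the statistical price of this conversion. For a $\beta$-H\"older density in $d$ dimensions and a function class with metric entropy $H$, we prove an oracle inequality with remainder $H/n+(H/n^2)^{2\beta/(2\beta+d)}$. For rough densities this improves the bound of Bos and Schmidt-Hieber by a power of the sample size. If $m\le n$ auxiliary design points are allowed, the second term can be replaced by its minimum with $H/m$. A matching lower bound shows that no choice of responses, weights, loss or auxiliary points does better. As an application, a deep ReLU network fitted by least squares with $n$ auxiliary points attains the minimax rate for densities with compositional structure, for all smoothness indices and without logarithmic factors.
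\end{abstract}

\section{Introduction}

Regression and density estimation are the basic examples of a supervised and an unsupervised learning task. In regression, deep networks are known to profit from compositional structure in the target function \cite{SH,KL}. Many multivariate densities have such a structure, and it is natural to ask whether supervised methods can exploit it equally well.

Bos and Schmidt-Hieber \cite{BSH} proposed to evaluate an undersmoothed kernel density estimator at the data points and to treat the values as responses in a least squares problem. Their main theorem is an oracle inequality. For a $\beta$-H\"older density on $[0,1]^d$ and a function class with metric entropy $H$, its remainder is of order
\begin{equation}\label{eq.old}
\log^2(n)\,\frac{H\vee\log n}{n}+\Big(\frac{\log n}{n}\Big)^{2\beta/d}.
\end{equation}
The benchmark from regression with independent errors is $H/n$. The second term in \eqref{eq.old} is subject to the curse of dimensionality, however simple the function class may be.

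This article identifies the optimal remainder. If the supervised method may evaluate the candidate functions at the data and at $m\in\{0,\ldots,n\}$ further points, it is
\begin{equation}\label{eq.new}
\frac Hn+\min\bigg\{\frac Hm,\ \Big(\frac{H}{n^2}\Big)^{\frac{2\beta}{2\beta+d}}\bigg\}.
\end{equation}
The setting of \cite{BSH} is $m=0$. Theorem \ref{T.oracle} attains \eqref{eq.new} in this case. For rough densities it uses a bandwidth far below the distance between neighboring observations, so that almost all responses are zero. Theorem \ref{T.aux} obtains $H/m$ from a classical construction with uniform auxiliary points. Theorem \ref{T.lower} is the matching lower bound. It shows in particular that the regression benchmark cannot in general be reached from the data points alone. Theorems \ref{T.oracle} and \ref{T.lower} are the main contributions.

In Theorem \ref{T.rates} we apply the oracle inequalities to deep ReLU networks and compositional densities. Whenever the rate in \cite{BSH} is polynomially slower than the regression rate $\phi_n$, the smaller bandwidth gains a power of $n$. With $m=n$ auxiliary points, the rate is exactly $\phi_n$. This needs no global smoothness, boundary condition or lower bound on the density, and it avoids the logarithmic factors in the recent bounds for neural density and intensity estimators \cite{DFGM,KKOC,YT}.

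Section \ref{S.model} introduces the two conversions and Section \ref{S.main} states the results. Examples follow in Section \ref{S.examples}, and earlier work is discussed in Section \ref{S.lit}. The remaining sections contain the proofs.

\subsection{Notation}

Points in Euclidean space are set in bold, and $|\cdot|_1$, $|\cdot|_\infty$ are the usual vector norms. For functions on $[0,1]^d$, $\|\cdot\|_\infty$ is the supremum norm and $\|\cdot\|_2$ the Lebesgue $L^2$-norm. The distribution with the true density $f_0$ is called $P$, and $\|g\|_P^2:=\int g^2f_0$. We use $\wedge,\vee$ for minimum and maximum, $\lfloor\cdot\rfloor,\lceil\cdot\rceil$ for the usual floor and ceiling, and $\lesssim,\gtrsim,\asymp$ for relations that hold up to constant factors. The Kullback--Leibler divergence is $\KL$, and $H/0:=\infty$. All functions and estimators are assumed to be measurable.

\section{Two conversions into a regression problem}\label{S.model}

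We observe $2n$ independent vectors $\bX_1,\ldots,\bX_n,\bX_1',\ldots,\bX_n'$ with unknown density $f_0$ on $[0,1]^d$, where $n\ge3$. The density is extended by zero to $\R^d$. As in \cite{BSH}, the risk of an estimator is
\[
R(\wh f,f_0):=\E\|\wh f-f_0\|_P^2 .
\]
By a kernel we mean a bounded function $K$ with support in $[-1,1]$ and $\int K=1$. It has order $\ell$ if $\int u^kK(u)\,du=0$ for $1\le k\le \ell$. For $0<h\le1$ put
\[
K_h(\bu):=h^{-d}\prod_{r=1}^dK(u_r/h),\qquad f_h(\bx):=\int K_h(\bu-\bx)f_0(\bu)\,d\bu .
\]

\textbf{Step 1:} Generate the responses
\[
Y_i:=\frac1n\sum_{\ell=1}^nK_h(\bX'_\ell-\bX_i),\qquad i=1,\ldots,n.
\]
Divide $\R^d$ into the bins $h(\bj+[0,1)^d)$, $\bj\in\mathbb Z^d$, and fix a cap $T\in\{1,2,\ldots\}\cup\{\infty\}$. Set $w_i=1$ if $\bX_i$ is among the first $T$ of the points $\bX_1,\ldots,\bX_n$ that fall in its bin, and $w_i=0$ otherwise.

\textbf{Step 2:} Fit a function from a class $\mF$ using the loss
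\begin{equation}\label{eq.Lker}
\mL(f)=\frac1n\sum_{i=1}^nw_i\big(Y_i-f(\bX_i)\big)^2 .
\end{equation}

The method of \cite{BSH} is the case $T=\infty$ and $h\asymp(\log n/n)^{1/d}$. The cap only serves to avoid a logarithmic loss for bandwidths close to $n^{-1/d}$. Sample splitting can be removed by averaging \eqref{eq.Lker} over all orderings of the $2n$ observations, and we call the result the symmetrized loss. For $T=\infty$ it is, up to a term that does not involve $f$, the least squares loss on all $2n$ points with the leave-one-out kernel density estimates as responses.

The second conversion uses independent uniform points $\bU_1,\ldots,\bU_m$ on $[0,1]^d$, drawn independently of the data. Each $\bX_i$ receives the response $n$ and each $\bU_j$ the response zero. The weighted least squares loss is
\begin{equation}\label{eq.Laux}
\mL(f)=\frac1{n^2}\sum_{i=1}^n\big(n-f(\bX_i)\big)^2+\frac1m\sum_{j=1}^mf(\bU_j)^2 .
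\end{equation}
This is a regression form of the well-known Monte Carlo $L^2$-contrast, see Section \ref{S.lit}.

\begin{Definition}
An estimator $\wh f$ with values in $\mF$ is called a \emph{two-stage estimator with kernel responses} if it is fitted with the loss \eqref{eq.Lker} or its symmetrization, and a \emph{two-stage estimator with $m$ auxiliary points} if it is fitted with \eqref{eq.Laux}. It need not minimize the respective loss $\mL$. Its optimization error is
\[
\Delta_n:=\E\Big[\mL(\wh f)-\inf_{f\in\mF}\mL(f)\Big].
\]
\end{Definition}

\section{Main results}\label{S.main}

Let $\beta>0$ and $\ell=\lceil\beta\rceil-1$. The H\"older ball $\mH^\beta_d(\mathcal D,Q)$ consists of the $\ell$ times differentiable functions on $\mathcal D\subseteq\R^d$ with
\[
\sum_{|\bnu|_1\le \ell}\sup_{\mathcal D}|\partial^{\bnu}f|+\sum_{|\bnu|_1=\ell}\ \sup_{\bx\ne\by}\frac{|\partial^{\bnu}f(\bx)-\partial^{\bnu}f(\by)|}{|\bx-\by|_\infty^{\beta-\ell}}\le Q .
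\]
Let $\mC_d^\beta(Q)$ be the set of densities in $\mH^\beta_d(\R^d,Q)$ that vanish outside $[0,1]^d$. This is the class studied in \cite{BSH}.

In the next two theorems, $F\ge1$ is a common bound for $\|f_0\|_\infty$ and for $\|f\|_\infty$, $f\in\mF$. We write $\mN_\mF(\delta)$ for the size of a smallest subset of $\mF$ that is a $\delta$-net in supremum norm. If $n_j$ counts the points $\bX_1,\ldots,\bX_n$ in the $j$-th bin, we set
\[
D:=\E\max_j\,(n_j\wedge T)\le T.
\]

\begin{Theorem}[Oracle inequality]\label{T.oracle}
Let $0<\eps\le1$, $\delta>0$, and let $H>0$ satisfy $H\ge\log\mN_\mF(\delta)$. Let $\wh f$ be a two-stage estimator with kernel responses.

(i) If $0<h\le1$ and $T\ge12Fnh^d/\eps$, then, with $C_1$ depending only on $F,K,d$,
\[
R(\wh f,f_0)\le(1+\eps)\Big(\inf_{f\in\mF}\|f-f_0\|_P^2+\Delta_n\Big)+\frac{C_1}\eps\Big(\frac Hn+\frac{DH}{n^2h^d}+\|f_h-f_0\|_P^2+\delta\Big).
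\]

(ii) Let $f_0\in\mC^\beta_d(F)$, let $K$ have order $\lceil\beta\rceil-1$, and choose $h=n^{-1/d}\wedge(H/n^2)^{1/(2\beta+d)}$ and $T=\lceil12F/\eps\rceil$. Then, with $C_2$ depending only on $F,K,d,\beta,\eps$,
\[
R(\wh f,f_0)\le(1+\eps)\Big(\inf_{f\in\mF}\|f-f_0\|_P^2+\Delta_n\Big)+C_2\bigg(\frac Hn+\Big(\frac H{n^2}\Big)^{\frac{2\beta}{2\beta+d}}+\delta\bigg).
\]
\end{Theorem}

The term $(H/n^2)^{2\beta/(2\beta+d)}$ is a weighted geometric mean of $H/n$ and $n^{-2\beta/d}$. The remainder in (ii) is therefore never of larger order than \eqref{eq.old}, and it is smaller by a power of $n$ as soon as $n^{-2\beta/d}$ exceeds $H/n$ by a power of $n$. The factors $7$ and $6$ in front of the approximation and optimization errors in \cite{BSH} become $1+\eps$.

The next lemma makes part (i) applicable without a cap.

\begin{Lemma}\label{L.D}
For every $T$, we have $D\le2Fnh^d+\log(3n)$. If $nh^d\le n^{-c}$ for some $c>0$, then $D\le\lceil1/c\rceil+e^F$.
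\end{Lemma}

\begin{proof}
The bin probabilities satisfy $p_j\le Fh^d$. Jensen's inequality and $e^x-1\le xe^x$ give
\[
e^D\le1+\sum_j(\E e^{n_j}-1)\le1+\sum_j(e^{2np_j}-1)\le1+2ne^{2Fnh^d}.
\]
For the second claim, $\PP(\max_jn_j\ge k)\le\sum_j(np_j)^k/k!\le n(Fnh^d)^{k-1}/k!\le F^{k-1}/k!$ if $k>\lceil1/c\rceil$. Summing over $k$ finishes the proof.
\end{proof}

For the unmodified estimator of \cite{BSH}, the first term in \eqref{eq.old} can thus be replaced by $H/n$. It is argued in \cite{BSH} that the method breaks down for $h\ll n^{-1/d}$, since each response is then either zero or very large. Theorem \ref{T.oracle} shows that it keeps working as long as $n^2h^d\gg H$. Least squares sees the responses only through averages over the design, and about $n^2h^d$ pairs $(\bX_i,\bX'_\ell)$ contribute to these averages.

With auxiliary points, no smoothness is needed.

\begin{Theorem}[Auxiliary points]\label{T.aux}
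Let $1\le m\le n$ and let $\wh f$ be a two-stage estimator with $m$ auxiliary points. There is a constant $C_3$, depending only on $F$, such that for all $0<\eps\le1$ and $\delta>0$,
\[
\frac{R(\wh f,f_0)}F\le\E\|\wh f-f_0\|_2^2\le(1+\eps)\Big(\inf_{f\in\mF}\|f-f_0\|_2^2+\Delta_n\Big)+\frac{C_3}\eps\Big(\frac{1+\log\mN_\mF(\delta)}m+\delta\Big).
\]
\end{Theorem}

\subsection{Optimality}

A regression loss depends on a candidate function only through its values at the design points. The lower bound uses nothing but this property.

\begin{Definition}\label{D.rule}
A \emph{supervised rule with budget $m$} selects one member of a list $f_1,\ldots,f_N$ that it does not know in advance. It receives the $2n$ observations and the vector $(f_1(\bx),\ldots,f_N(\bx))$ at each of them. It may then request this vector at $m$ further points, one after the other. Finally it returns an index $\wh k$, and $\wh f:=f_{\wh k}$. Every choice may be randomized and may depend on everything received before.
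\end{Definition}

The definition allows arbitrary data-dependent responses, weights and losses, with or without sample splitting. It also allows repeated fits in which earlier fitted values generate new responses. It excludes methods with other access to the candidates, for instance to their exact integrals.

\begin{Theorem}[Lower bound]\label{T.lower}
For every $\beta>0$ and $d\ge1$ there are positive constants $c,Q_0,n_0$ with the following property. Let $n\ge n_0$, $0\le m\le n$, $2\le N\le e^n$ and $H=\log N$. For every supervised rule with budget $m$ there exist $f_0\in\mC^\beta_d(Q_0)$ and functions $f_1,\ldots,f_N$, bounded by $Q_0$, such that
\[
R(\wh f,f_0)\ge c\,n\min_{1\le k\le N}\|f_k-f_0\|_\infty^2+c\,\bigg(\frac Hn+\min\bigg\{\frac Hm,\Big(\frac H{n^2}\Big)^{\frac{2\beta}{2\beta+d}}\bigg\}\bigg).
\]
\end{Theorem}

Minimizing \eqref{eq.Lker} or \eqref{eq.Laux} over a list is a supervised rule with budget $0$ or $m$, respectively. Hence the three theorems show that \eqref{eq.new} is the optimal remainder up to constants. It cannot be reduced by measuring the approximation error in supremum norm or by allowing a large factor in front of it. If $H=o(n^{1-2\beta/d})$, then order $n$ auxiliary points are necessary and sufficient for the benchmark $H/n$.

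The obstruction is size bias. If a candidate is the true density, the observations favor the places where it is large. A wrong candidate that is slightly too large on average produces the same effect. We construct random smooth candidates for which the two explanations give exactly the same distribution of the value at a single observation. Essentially only close pairs of observations and auxiliary points can tell them apart.

\subsection{Neural networks and compositions of functions}

We work with the classes of \cite{SH,BSH}. Let $\sigma(x)=x\vee0$ and let $\sigma_\bv\by$ be the vector with entries $\sigma(y_i-v_i)$. For a width vector $\bp=(d,p_1,\ldots,p_L,1)$, the class $\mF(L,\bp,s,F)$ contains the functions
\[
f(\bx)=W_L\sigma_{\bv_L}W_{L-1}\cdots W_1\sigma_{\bv_1}W_0\bx,\qquad \bx\in[0,1]^d,
\]
with $\|f\|_\infty\le F$ for which all entries of the matrices $W_l\in\R^{p_{l+1}\times p_l}$ and vectors $\bv_l\in\R^{p_l}$ lie in $[-1,1]$ and at most $s$ entries are non-zero.

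The class $\mG=\mG(q,\bd,\bt,\balpha,Q)$ contains the compositions $g_q\circ\cdots\circ g_0$ of maps $g_i:[a_i,b_i]^{d_i}\to[a_{i+1},b_{i+1}]^{d_{i+1}}$. Here $[a_0,b_0]^{d_0}=[0,1]^d$, $d_{q+1}=1$ and $|a_i|,|b_i|\le Q$. Each component of $g_i$ depends on at most $t_i\ge1$ variables and, as a function of these, lies in $\mH^{\alpha_i}_{t_i}([a_i,b_i]^{t_i},Q)$. Set
\[
\alpha_i^*:=\alpha_i\prod_{l>i}(\alpha_l\wedge1),\qquad\gamma:=\min_i\frac{\alpha_i^*}{t_i},\qquad\phi_n:=n^{-\frac{2\gamma}{2\gamma+1}},\qquad\psi_n:=\phi_n\vee n^{-\frac4{2+1/\gamma+d/\beta}} .
\]
For a rate $\rho_n$, we say that the network class is \emph{tuned to $\rho_n$} if
\[
F\ge Q\vee1,\qquad L\ge L_0\text{ is fixed},\qquad s\asymp\frac{\rho_n^{-1/(2\gamma)}}{\log n},\qquad\min_{1\le l\le L}p_l\ge s.
\]
The constant $L_0$ depends only on the parameters of $\mG$ and comes from Proposition \ref{P.approx}.

\begin{Theorem}[Convergence rates]\label{T.rates}
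There are constants $C_4,c>0$, independent of $n$ and $f_0$, for which the following holds.

(i) Let $f_0\in\mC^\beta_d(Q)\cap\mG$ and let the network class be tuned to $\psi_n$. Choose a kernel of order $\lceil\beta\rceil-1$, $h=n^{-1/d}\wedge\psi_n^{1/(2\beta)}$ and $T=\lceil12F\rceil$. Every two-stage estimator with kernel responses satisfies
\[
R(\wh f,f_0)\le C_4\psi_n+2\Delta_n .
\]

(ii) Let $f_0$ be any density in $\mG$ and let the network class be tuned to $\phi_n$. Every two-stage estimator with $n$ auxiliary points satisfies
\[
R(\wh f,f_0)/F\le\E\|\wh f-f_0\|_2^2\le C_4\phi_n+2\Delta_n .
\]

(iii) Suppose that $Q$ is sufficiently large and that $t_i\le\min(d_0,\ldots,d_i)$ for an index $i$ with $\alpha_i^*/t_i=\gamma$. Then every estimator $\wt f$, supervised or not, satisfies $\sup_{f_0}R(\wt f,f_0)\ge c\phi_n$, where $f_0$ ranges over the densities in $\mG$.
\end{Theorem}

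For depth $L\asymp\log n$, the rate in \cite{BSH} is $\phi_n\log^5n\vee n^{-2\beta/d}\log n$. If $d/\beta\le2+1/\gamma$, then $\psi_n=\phi_n$ and part (i) removes all logarithms. If $d/\beta>2+1/\gamma$, the exponent of $\psi_n$ is the harmonic mean of $2\beta/d$ and $2\gamma/(2\gamma+1)$, and it is strictly larger than $2\beta/d$. In this regime $nh^d$ is a negative power of $n$, so by Lemma \ref{L.D} the bound also holds with $T=\infty$. Theorem \ref{T.lower} concerns general classes, and we do not claim that $\psi_n$ is a lower bound for networks in particular.

The estimator in (ii) can be made adaptive. Fit one network of width $s$ for each $(L,s)\in\{1,\ldots,n\}^2$. Then select among the fits by minimizing \eqref{eq.Laux}, computed from $\bX_1',\ldots,\bX_n'$ and $n$ new auxiliary points. By Theorem \ref{T.aux}, applied conditionally on the fits, the selection costs a factor two and an additive term $O(\log n/n)=o(\phi_n)$. Up to the optimization error, the rate $\phi_n$ is thus attained with no knowledge other than $F$.

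\section{Examples of densities with compositional structure}\label{S.examples}

\textbf{Graphical models:} Suppose that $f_0$ is a product of finitely many $\beta$-H\"older factors, each depending on at most $r$ variables. Markov random fields and Bayesian networks lead to this form \cite[Section 4]{BSH}. The outer function is a product and has arbitrary smoothness, so $\gamma=\beta/r$. Leaving out the optimization error, the rates are as follows. The first two rows require $f_0\in\mC_d^\beta(Q)$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lcc}
\hline
&general rate&$\beta=r=1$, $d=12$\\
\hline
\cite{BSH}, up to logarithms&$n^{-\frac{2\beta}{2\beta+r}}\vee n^{-\frac{2\beta}d}$&$n^{-1/6}$\\
Theorem \ref{T.rates} (i)&$n^{-\frac{2\beta}{2\beta+r}}\vee n^{-\frac{4\beta}{2\beta+r+d}}$&$n^{-4/15}$\\
Theorem \ref{T.rates} (ii)&$n^{-\frac{2\beta}{2\beta+r}}$&$n^{-2/3}$\\
\hline
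\end{tabular}
\end{center}

\textbf{Independent variables:} The case $r=1$ shows that the gain in the second row comes from the bandwidth. With the bandwidth of \cite{BSH}, no analysis could give a better exponent than the one in the first row.

\begin{Proposition}\label{P.old}
Let $d>2\beta+1$, let $K$ be any kernel, $T=\infty$ and $h\asymp(\log n/n)^{1/d}$. Let $Q$ and $L_1$ be sufficiently large constants and $F\ge Q$. With $s_n=n^{1/(2\beta+1)}$, suppose that $L_1\le L\lesssim\log n$, $s_n/\log n\lesssim s\lesssim s_n\log n$ and $\min_{1\le l\le L}p_l\gtrsim s_n/\log n$. For large $n$ there are product densities $f_0\in\mC_d^\beta(Q)$ such that every two-stage estimator with kernel responses, values in $\mF(L,\bp,s,F)$ and $\Delta_n=o(h^{2\beta})$ satisfies
\[
R(\wh f,f_0)\gtrsim(\log n/n)^{2\beta/d}.
\]
\end{Proposition}

\section{Related literature}\label{S.lit}

The closest work is \cite{BSH}, from which we take the kernel responses, the risk and the form of the oracle inequality. Its proof handles the dependent responses by Poissonization. We instead condition on the design, which turns the noise term into a sum of independent variables. Bandwidths below $n^{-1/d}$ and variances of order $1/(n^2h^d)$ are familiar from the estimation of quadratic functionals \cite{BR}. Collisions between observations also govern the estimation of a sum from samples drawn proportionally to its terms \cite{MPX,BT}. That problem is a discrete analogue of the one in Theorem \ref{T.lower} and suggests the role of size bias. Our construction has to make the size bias cancel at every point of a smooth function, and to do so for a list of prescribed entropy.

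Comparing the data with an artificial reference sample is a classical device \cite[Section 14.2.4]{HTF}. Up to a constant and a term of order $1/n$, the loss \eqref{eq.Laux} is the least squares contrast of \cite{KHS} for a uniform reference distribution. Theorem \ref{T.aux} follows from standard arguments and is included to complete \eqref{eq.new}. Vandermeulen, Tai and Aragam \cite{VTA} fit networks with the $L^2$-contrast. For Lipschitz Markov random fields with clique size $r$ they obtain the $L^1$-rate $n^{-1/(4+r)}$ up to logarithms. For Lipschitz factors, Theorem \ref{T.rates} (ii) gives $n^{-1/(2+r)}$.

Rates that are optimal up to logarithms are known for diffusion models and factorizable densities \cite{KKOC}, for a classification-based network estimator under hierarchical composition \cite{DFGM}, and for network maximum likelihood estimators of Poisson intensities \cite{YT}. Composite functions were treated earlier by abstract model selection \cite{BB}. What Theorem \ref{T.rates} (ii) adds to these results is the exact rate for a network estimator. Part (iii) adapts the lower bound for regression in \cite{SH}.

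Removing the logarithms requires networks that use their entropy optimally. For fully connected networks and H\"older balls of any smoothness, this was achieved by Nagler \cite{Nagler}, extending \cite{SYZ}. That article derives the exact minimax rate in regression and suggests an extension to compositions. Proposition \ref{P.approx} is such an extension for sparse networks. Its short proof takes a different route, based on Yarotsky's idea \cite{Yar} of storing a small dictionary of local patterns.

\section{Proofs for Section \ref{S.main}}\label{S.proofs}

We use two elementary facts. If $V_1,\ldots,V_k$ are independent and $|\lambda V_i|\le1$, then $e^x\le1+x+x^2$ for $|x|\le1$ yields
\begin{equation}\label{eq.mgf}
\E\exp\Big(\lambda\sum_i(V_i-\E V_i)\Big)\le\exp\Big(\lambda^2\sum_i\E V_i^2\Big).
\end{equation}
For arbitrary random variables $W_1,\ldots,W_N$ and $\lambda>0$, Jensen's inequality shows that
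\begin{equation}\label{eq.max}
\max_k\E e^{\lambda W_k}\le1\quad\text{implies}\quad\E\max_kW_k\le\frac{\log N}\lambda .
\end{equation}

\subsection{Proof of Theorem \ref{T.oracle}}

Put $\kappa=\|K\|_\infty^d$ and $B=F(1+2^d\kappa)$. Since $\int|K_h|\le2^d\kappa$, we have $\|f-f_h\|_\infty\le B$ for $f\in\mF$. Define
\[
\|g\|_n^2:=\frac1n\sum_{i=1}^nw_ig(\bX_i)^2,\qquad Z(g):=\frac1n\sum_{i=1}^nw_i\big(Y_i-f_h(\bX_i)\big)g(\bX_i).
\]
The following two lemmas are proved in Section \ref{S.tech}. In both, $0<\eta<1$ and $g_1,\ldots,g_N$ are fixed functions bounded by $B$.

\begin{Lemma}\label{L.noise}
We have $\displaystyle\E\max_k\big[Z(g_k)-\eta\|g_k\|_n^2\big]\le\frac{3^d\kappa BD\log N}{\eta\,n^2h^d}$.
\end{Lemma}

\begin{Lemma}\label{L.norm}
If $T\ge Fnh^d/\eta$, then $\displaystyle\E\max_k\big[(1-\eta)^2\|g_k\|_P^2-\|g_k\|_n^2\big]\le\frac{B^2\log N}{\eta\,n}$.
\end{Lemma}

They give an oracle inequality with target $f_h$.

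\begin{Proposition}\label{P.centered}
In the setting of Theorem \ref{T.oracle} (i), let $\eta=\eps/12$. Then
\[
(1-4\eta)\,\E\|\wh f-f_h\|_P^2\le\inf_{f\in\mF}\|f-f_h\|_P^2+\Delta_n+r_n,\qquad r_n:=\frac{B^2H}{\eta n}+\frac{2\cdot3^d\kappa BDH}{\eta n^2h^d}+8B\delta .
\]
\end{Proposition}

\begin{proof}
For the loss \eqref{eq.Lker} and $g=f-f_h$, we have $\mL(f)-\mL(f_h)=\|g\|_n^2-2Z(g)$. Because $1-4\eta\le(1-2\eta)(1-\eta)^2$,
\begin{align*}
\Gamma(f)&:=(1-4\eta)\|f-f_h\|_P^2-\mL(f)+\mL(f_h)\\
&\le(1-2\eta)\big[(1-\eta)^2\|g\|_P^2-\|g\|_n^2\big]+2\big[Z(g)-\eta\|g\|_n^2\big].
\end{align*}
Replacing $f$ by the nearest element of a $\delta$-net changes $\Gamma(f)$ by at most $4B\delta+\frac{2\delta}n\sum_i|Y_i-f_h(\bX_i)|$. The expectation of this bound is at most $8B\delta$. The two lemmas, applied to the net, give
\begin{equation}\label{eq.sup}
\E\sup_{f\in\mF}\Gamma(f)\le r_n .
\end{equation}
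For fixed $f$, we have $\E Z(g)=0$ and $w_i\le1$, so that
\begin{equation}\label{eq.fixed}
\E[\mL(f)-\mL(f_h)]\le\|f-f_h\|_P^2 .
\end{equation}
The observations are exchangeable, and the supremum of an average is at most the average of the suprema. Hence \eqref{eq.sup} and \eqref{eq.fixed} also hold for the symmetrized loss. In both cases, for every $f\in\mF$,
\[
(1-4\eta)\E\|\wh f-f_h\|_P^2\le\E[\mL(\wh f)-\mL(f_h)]+r_n\le\|f-f_h\|_P^2+\Delta_n+r_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.oracle}]
We pass from $f_h$ to $f_0$ on both sides of Proposition \ref{P.centered}, using the triangle inequality and $(x+y)^2\le(1+\eta)x^2+2y^2/\eta$. As $(1+\eta)^2/(1-4\eta)\le1+12\eta$ for $\eta\le1/12$, this proves (i).

In (ii), $nh^d\le1$, so the condition on $T$ holds, and $D\le T$. Taylor's theorem and the vanishing moments of $K$ give the usual bias bound $\|f_h-f_0\|_\infty\lesssim h^\beta$. Finally, both $h^{2\beta}$ and $H/(n^2h^d)$ are at most $(H/n)\vee(H/n^2)^{2\beta/(2\beta+d)}$.
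\end{proof}

\subsection{Proof of Theorem \ref{T.aux}}

Let $P_n$ and $\mu_m$ be the empirical measures of the $\bX_i$ and of the $\bU_j$, and let $\mu$ be the uniform distribution. For $g=f-f_0$, expanding the squares gives
\[
\mL(f)-\mL(f_0)=\|g\|_2^2-W(f)+\tfrac1nP_n(f^2-f_0^2),\qquad W(f):=2(P_n-P)g-(\mu_m-\mu)(f^2-f_0^2).
\]
The term $\frac1nP_n(f^2-f_0^2)$ is at most $F^2/n$ in absolute value. The variable $W(f)$ is the centered sum of the independent variables $2g(\bX_i)/n$ and $-(f^2-f_0^2)(\bU_j)/m$. These are bounded by $4F^2/m$, and their second moments add up to at most $8F^2\|g\|_2^2/m$.

Put $\eta=\eps/2$ and apply \eqref{eq.mgf} and \eqref{eq.max} with $\lambda=\eta m/(8F^2)$ on a $\delta$-net. Moving to the net changes $W(f)-\eta\|g\|_2^2$ by at most $12F\delta$. Thus
\[
\E\sup_{f\in\mF}\big[W(f)-\eta\|f-f_0\|_2^2\big]\le\frac{8F^2\log\mN_\mF(\delta)}{\eta m}+12F\delta=:r_n'.
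\]
Since $\E W(f)=0$ for fixed $f\in\mF$, we obtain
\[
(1-\eta)\E\|\wh f-f_0\|_2^2\le\|f-f_0\|_2^2+\Delta_n+2F^2/n+r_n'.
\]
The theorem follows from $1/(1-\eta)\le1+\eps$ and $f_0\le F$.\qed

\subsection{Proof of Theorem \ref{T.lower}}

We need a version of Assouad's lemma, compare \cite[Chapter 2]{Tsy}. For $\theta\in\{0,1\}^r$, let $\theta^k$ be $\theta$ with the $k$-th entry flipped.

\begin{Lemma}\label{L.assouad}
If $\sum_{k=1}^r\KL(\PP_\theta,\PP_{\theta^k})\le r/2$ for all $\theta\in\{0,1\}^r$, then every estimator $\wh\theta\in\{0,1\}^r$ satisfies $2^{-r}\sum_\theta\E_\theta|\wh\theta-\theta|_1\ge r/4$.
\end{Lemma}

\begin{proof}
By Pinsker's inequality, $\PP_\theta(\wh\theta_k\ne\theta_k)+\PP_{\theta^k}(\wh\theta_k=\theta_k)\ge1-\sqrt{\KL(\PP_\theta,\PP_{\theta^k})/2}$. Average over $\theta$ and $k$ and use the concavity of the square root.
\end{proof}

Fix a $C^\infty$ density $\bar f$ on $\R^d$ that vanishes outside $[0,1]^d$ and equals one on $[1/4,3/4]^d$. It suffices to obtain the two terms in \eqref{eq.new} from two separate constructions. In each, the pair of density and list is random, and we bound the average over this prior. Constants depend only on $\beta$ and $d$.

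\medskip
\noindent\textbf{Step 1: The term $H/n$.}
Let $f_0=\bar f$ and partition $[0,1]^d$ into $6n$ cells of equal probability. Let $A_1,\ldots,A_N$ be independent random unions of cells, where each cell is included independently with probability $p=1-e^{-H/(6n)}\ge H/(12n)$. Under $\PP_*$, the list is $f_k=\bar f+\1_{A_k}$, $k=1,\ldots,N$. Under $\PP_k$, the set $A_k$ is replaced by the empty set, so that $f_k=f_0$.

The rule inspects at most $3n$ cells. The likelihood ratio of everything it sees under $\PP_k$, relative to $\PP_*$, is therefore at most $(1-p)^{-3n}=\sqrt N$. It follows that
\[
\frac1N\sum_{k=1}^N\PP_k(\wh k=k)\le\frac1{\sqrt N}\sum_{k=1}^N\PP_*(\wh k=k)\le\frac34 .
\]
Under $\PP_k$, condition on what the rule has seen and suppose that $\wh k\ne k$. Each of the at least $3n$ uninspected cells still belongs to $A_{\wh k}$ with probability $p$, so the conditional risk is at least $p/2$. For uniformly distributed $k$, the average risk is at least $p/8\ge H/(96n)$, while the approximation error is zero.

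\medskip
\noindent\textbf{Step 2: A prior for the second term.}
Put $h=(H/n^2)^{1/(2\beta+d)}$. In view of Step 1 we may assume that $h^{2\beta}\ge H/n$, which is equivalent to $nh^d\le1$. Let $M=\lceil1/h\rceil$ and $J=M^d\ge n$. Split $[1/4,3/4)^d$ into cubes $\mB_1,\ldots,\mB_J$ of volume $2^{-d}/J$. Set $r=n\wedge\lfloor\log_2N\rfloor\ge H/2$ and partition $\{1,\ldots,J\}$ into blocks $I_1,\ldots,I_r$, each of size at least $J/(2r)$. For a constant $c_0\le1/16$ to be chosen in Step 4, define the amplitude $a\in(0,1/4]$ by
\[
a^2=c_0\min\{H/m,h^{2\beta}\}.
\]

Fix a non-zero $C^\infty$ function $\omega_0$ with values in $[0,1]$ and compact support in $(0,1)^d$. Let $\omega$ be its rescaled copy on each cube. Given phases $\Theta_1,\ldots,\Theta_J\in[0,2\pi)$, define
\[
G(\bx):=\sin\omega(\bx)\,\cos\big(\Theta_j-\omega(\bx)\big)\quad\text{for }\bx\in\mB_j,\qquad f^\tau:=\bar f+a\sum_{k=1}^r\tau_k\sum_{j\in I_k}G\,\1_{\mB_j}.
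\]
The list consists of the functions $f^\tau$, $\tau\in\{0,1\}^r$, in a fixed order, with one of them repeated to reach length $N$. We write the output of the rule as $f^{\wh\theta}$.

Draw $\theta$ uniformly from $\{0,1\}^r$. Given $\theta$, the phases are independent. For $j\in I_k$, the phase $\Theta_j$ is uniform if $\theta_k=1$. If $\theta_k=0$, it has density $1+a\sin(\cdot)$ with respect to the uniform distribution. The true density is
\[
f_0:=f^\theta/\Lambda,\qquad\Lambda:=\int f^\theta\in[3/4,5/4].
\]
The partial derivatives of $f^\tau-\bar f$ of order $l\le\lceil\beta\rceil$ are $O(aM^l)$, and $a\le h^\beta\le(2/M)^\beta$. Hence $f_0\in\mC_d^\beta(Q_0)$ for a constant $Q_0$ that does not depend on $c_0$. We take $Q_0$ large enough to bound the lists in both constructions. Given $\theta$, the variable $\Lambda-1$ is a sum of at most $J$ independent centered terms, each bounded by $a/J$. Therefore
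\begin{equation}\label{eq.norming}
\E\|f^\theta-f_0\|_\infty^2\le Q_0^2\,\E(\Lambda-1)^2\le Q_0^2a^2/n .
\end{equation}

The function $\vartheta\mapsto\int\sin^2\omega_0\cos^2(\vartheta-\omega_0)$ is continuous and periodic. It is positive because $\omega_0$ takes a continuum of values. Thus $\int_{\mB_j}G^2\gtrsim1/J$ for all phases. As $f_0\ge1/2$ on the cubes, there is a constant $c_1>0$ with
\begin{equation}\label{eq.hamming}
\|f^{\wh\theta}-f_0\|_P^2\ge\tfrac12\|f^{\wh\theta}-f^\theta\|_P^2-\|f^\theta-f_0\|_\infty^2\ge c_1a^2\frac{|\wh\theta-\theta|_1}r-\|f^\theta-f_0\|_\infty^2 .
\end{equation}
We show below that
\begin{equation}\label{eq.goal}
\E|\wh\theta-\theta|_1\ge r/8 .
\end{equation}
By \eqref{eq.norming}--\eqref{eq.goal}, the prior mean of $R(\wh f,f_0)-cn\min_k\|f_k-f_0\|_\infty^2$ is then at least
\[
c_1a^2/8-(c+1/n)Q_0^2a^2\ge c_1a^2/16
\]
for small $c$ and large $n$. This proves the theorem.

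\medskip
\noindent\textbf{Step 3: The information in one cube.}
Replace the sample by a Poisson process with intensity $8nf^\theta$. If it has at least $2n$ points, run the rule on $2n$ of them, drawn at random without replacement. Given $\theta$ and the phases, these are independent with density $f_0$. Otherwise return an arbitrary value. The expected number of points is at least $6n$, so by Chebyshev's inequality the second case has probability at most $3/(8n)\le1/8$. For \eqref{eq.goal}, it is thus enough to prove $\E|\wh\theta-\theta|_1\ge r/4$ in the Poisson experiment.

We give the rule additional information. Let $\nu_j$ be the number of points in $\mB_j$. The observation $O_j$ consists of these points, together with
\begin{itemize}
\item the value $\cos(\Theta_j-\omega(\bx))$, if $\nu_j=1$ and $\bx$ is the point;
\item the phase $\Theta_j$, if $\nu_j\ge2$.
\end{itemize}
A request at a point of $\mB_j$ is answered by revealing $\Theta_j$. This determines all function values that the rule receives. Outside the cubes, neither the function values nor the law of the points depends on $\theta$.

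Given $\theta$, the cubes are independent. Fix $j\in I_k$, and let $\QQ_i$ be the joint law of $\Theta_j$ and the points in $\mB_j$ if $\theta_k=i$. Let $\QQ$ be the law of a uniform phase and an independent Poisson process with constant intensity $8n$ on $\mB_j$. The densities with respect to $\QQ$ are
\[
q_0=1+a\sin\Theta_j,\qquad q_1=\exp\Big(-8na\int_{\mB_j}G\Big)\prod_{\bx}\big(1+aG(\bx)\big),
\]
where the product runs over the points in $\mB_j$. Put $\lambda=8n2^{-d}/J\le4n/J\le4$. The argument of the exponential is at most $\lambda a$ in absolute value. Hence
\begin{equation}\label{eq.crude}
|\log(q_1/q_0)|\le(2\nu_j+6)a\quad\text{and}\quad|\log\ell_j|\le(2\nu_j+6)a,\qquad\text{where }\ \ell_j:=\frac{\E_\QQ[q_1\mid O_j]}{\E_\QQ[q_0\mid O_j]}
\end{equation}
is the likelihood ratio of $O_j$.

For $\nu_j\le1$ there is a cancellation. For fixed $\omega$ and uniform $\Theta$, the variable $\sin(\Theta-\omega)$ has conditional mean zero given $\cos(\Theta-\omega)$. Since $\sin\Theta=\sin(\Theta-\omega)\cos\omega+\cos(\Theta-\omega)\sin\omega$, we get
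\[
\E[\sin\Theta\mid\cos(\Theta-\omega)]=\sin\omega\,\cos(\Theta-\omega).
\]
So $\E_\QQ[q_0\mid O_j]=\prod_\bx(1+aG(\bx))$ if $\nu_j=1$, and the same identity is trivial if $\nu_j=0$. The product is a function of $O_j$ and cancels in $\ell_j$. This leaves
\begin{equation}\label{eq.fine}
|\log\ell_j|\le\lambda a\qquad\text{if }\nu_j\le1 .
\end{equation}

The sum of the two Kullback--Leibler divergences between the laws of $O_j$ is $\E_{\QQ_0}[(\ell_j-1)\log\ell_j]$. Moreover, $(\ell-1)\log\ell\le x^2e^x$ whenever $|\log\ell|\le x$. Under $\QQ_0$, the count $\nu_j$ is Poisson with mean $\lambda$. By \eqref{eq.crude} and \eqref{eq.fine}, both divergences are at most
\begin{equation}\label{eq.KLcube}
e\lambda^2a^2+a^2\sum_{\nu\ge2}\frac{\lambda^\nu}{\nu!}(2\nu+6)^2e^{(2\nu+6)/4}\le C\lambda^2a^2
\end{equation}
with an absolute constant $C$.

We also compare the conditional laws of $\Theta_j$ given $O_j$ under $\QQ_0$ and $\QQ_1$. They coincide if $\nu_j\ge2$. Otherwise their likelihood ratio is $q_1/(q_0\ell_j)$, whose logarithm is at most $16a$ in absolute value by \eqref{eq.crude}. After enlarging $C$, both divergences between these conditional laws are at most $Ca^2$.

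\medskip
\noindent\textbf{Step 4: The total information.}
Let $\PP_\theta$ be the law of all observations, requests and answers given $\theta$, including the randomization of the rule. Given $\theta$ and $O_1,\ldots,O_J$, the phases are independent. Each request is determined by the past and by independent randomization. A phase $\Theta_j$ that is revealed for the first time therefore has, given the past, its conditional law given $O_j$. Repeated requests add no information. Let $m_k$ be the number of requests in the cubes of block $I_k$. The chain rule for the Kullback--Leibler divergence and Step 3 yield
\[
\KL(\PP_\theta,\PP_{\theta^k})\le Ca^2\big(|I_k|\lambda^2+\E_\theta m_k\big).
\]
We have $\sum_km_k\le m$ and $J\lambda^2\le16n^2h^d=16H/h^{2\beta}$. Consequently,
\[
\sum_{k=1}^r\KL(\PP_\theta,\PP_{\theta^k})\le Ca^2\big(16H/h^{2\beta}+m\big)\le17Cc_0H\le34Cc_0r .
\]
For $c_0\le1/(68C)$, Lemma \ref{L.assouad} gives $\E|\wh\theta-\theta|_1\ge r/4$, as required.\qed

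\subsection{Proof of Theorem \ref{T.rates}}

Lemma 5 and Remark 1 in \cite{SH} give the entropy bound
\begin{equation}\label{eq.entropy}
\log\mN_{\mF(L,\bp,s,F)}(2\delta)\le(s+1)\log\big(2^{2L+5}\delta^{-1}(L+1)d^2s^{2L}\big).
\end{equation}
The radius is doubled here so that the centers can be chosen in the class. The following approximation bound is proved in Section \ref{S.tech}. Its factor $\log s$ compensates for the logarithm in \eqref{eq.entropy}.

\begin{Proposition}\label{P.approx}
There are constants $L_0$ and $C$, depending only on $q,\bd,\bt,\balpha,Q$, such that for $L\ge L_0$, $s\ge CL$, $\min_{1\le l\le L}p_l\ge s$ and $F\ge Q$,
\[
\sup_{g\in\mG}\ \inf_{f\in\mF(L,\bp,s,F)}\|f-g\|_\infty\le C(s\log s)^{-\gamma}.
\]
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{T.rates}]
In (i) and (ii) the risks are at most $4F^2$, so we may assume that $n$ is large. Let $\rho_n\in\{\phi_n,\psi_n\}$ and $\delta=1/n$. For a class tuned to $\rho_n$, we have $\log s\asymp\log n$. By \eqref{eq.entropy} we can take $H\asymp\rho_n^{-1/(2\gamma)}$, and by Proposition \ref{P.approx} the squared approximation error is $O(\rho_n)$. Moreover, $H/n\lesssim\phi_n^{-1/(2\gamma)}/n=\phi_n$. Theorem \ref{T.aux} with $\eps=1$ now gives (ii).

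For (i), we have $\|f_h-f_0\|_\infty^2\lesssim h^{2\beta}\le\psi_n$. The definition of $\psi_n$ implies
\[
\frac H{n^2h^d}\lesssim\phi_n\vee n^{-2}\psi_n^{-\frac1{2\gamma}-\frac d{2\beta}}\le\psi_n .
\]
The claim follows from Theorem \ref{T.oracle} (i) with $\eps=1$.

For (iii), write $t=t_i$, $\alpha=\alpha_i$ and $\alpha^*=\alpha_i^*$. Let $M$ be the smallest positive even integer with $M^{2\alpha^*+t}\ge16n$. Split $[0,1]^t$ into cubes of side length $1/M$ and group them into $r=M^t/2$ pairs. Fix a non-zero $C^\infty$ function $\omega_0$ with values in $[0,1]$ and compact support in $(0,1)^t$. A vector $\theta\in\{0,1\}^r$ selects one cube from each pair. Let $u_\theta$ be $M^{-\alpha}$ times the sum of the rescaled copies of $\omega_0$ on the selected cubes, and put
\[
f^\theta(\bx)=1-\int u_\theta^{\alpha^*/\alpha}+u_\theta(x_1,\ldots,x_t)^{\alpha^*/\alpha}.
\]
The integral is at most $1/2$ and does not depend on $\theta$. So $f^\theta$ is a density with values in $[1/2,2]$. It lies in $\mG$ for large $Q$. Indeed, let the maps before $g_i$ pass on the first $t$ coordinates, let $g_i$ compute $u_\theta$, and let each later $g_l$ raise its first input to the power $\alpha_l\wedge1$. The last map also adds the constant, and all unused components are zero.

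We have $\|f^\theta-f^\tau\|_2^2=v|\theta-\tau|_1$ with $v=2M^{-2\alpha^*-t}\int\omega_0^{2\alpha^*/\alpha}\le1/(8n)$. Bounding $\KL$ by the $\chi^2$-divergence, we find $\KL(\PP_\theta,\PP_{\theta^k})\le4nv\le1/2$ for the laws of the sample. Let $f^{\wh\theta}$ be a member of the family that is closest to $\wt f$ in $\|\cdot\|_2$. For $f_0=f^\theta$, we then have $\|\wt f-f_0\|_P^2\ge v|\wh\theta-\theta|_1/8$. By Lemma \ref{L.assouad}, the maximal risk is at least $vr/32\asymp M^{-2\alpha^*}\asymp\phi_n$.
\end{proof}

\section{Proofs for Section \ref{S.examples}}

\begin{proof}[Proof of Proposition \ref{P.old}]
By the Riemann--Lebesgue lemma there is $z>0$ such that $\wh K(z):=\int K(u)e^{\mathrm izu}\,du$ has modulus at most $1/2$. Let $b$ be a $C^\infty$ density on $\R$ that is supported in $[0,1]$ and equals one on $[1/4,3/4]$. Let $\chi:\R\to[0,1]$ be $C^\infty$, symmetric about $1/2$, supported in $[1/4,3/4]$ and equal to one on $[1/3,2/3]$. Then
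\[
f_0(\bx)=\Big(b(x_1)+h^\beta\chi(x_1)\sin\frac{z(x_1-1/2)}h\Big)\prod_{r=2}^db(x_r)
\]
is a density. Both $f_0$ and $f_h$ are products of univariate functions whose $\beta$-H\"older norms are bounded uniformly in $n$. For large $Q$, it follows that $f_0\in\mC^\beta_d(Q)$ and that $f_h$ lies in a class $\mG$ with $\gamma=\beta$.

Apply Proposition \ref{P.approx} to $f_h$ with a sparsity of order $s_n/\log n$. Together with Proposition \ref{P.centered}, Lemma \ref{L.D} and \eqref{eq.entropy}, this gives
\[
\E\|\wh f-f_h\|_P^2\lesssim n^{-2\beta/(2\beta+1)}\log^3n+\Delta_n=o(h^{2\beta}),
\]
where we used $d>2\beta+1$. For small $h$ and $\bx\in[2/5,3/5]^d$, we have $f_0(\bx)\ge1/2$ and
\[
f_h(\bx)-f_0(\bx)=h^\beta\operatorname{Im}\big[(\wh K(z)-1)e^{\mathrm iz(x_1-1/2)/h}\big].
\]
Thus $\|f_h-f_0\|_P^2\gtrsim h^{2\beta}$, and the triangle inequality completes the proof.
\end{proof}

\section{Proofs for Section \ref{S.proofs}}\label{S.tech}

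\begin{proof}[Proof of Lemma \ref{L.noise}]
Condition on $\bX_1,\ldots,\bX_n$, which fixes the weights. For $g=g_k$,
\[
Z(g)=\sum_{\ell=1}^n\Big(\zeta(\bX'_\ell)-\int\zeta f_0\Big),\qquad\zeta(\bu):=\frac1{n^2}\sum_{i=1}^nw_ig(\bX_i)K_h(\bu-\bX_i).
\]
A cube $\bu+[-h,h]^d$ meets at most $3^d$ bins. Hence
\[
\frac1{n^2}\sum_{i=1}^nw_i|K_h(\bu-\bX_i)|\le V:=\frac{3^d\kappa\max_j(n_j\wedge T)}{n^2h^d},
\]
and $|\zeta|\le BV$. By the Cauchy--Schwarz inequality,
\[
n\int\zeta^2f_0\le\frac Vn\sum_{i=1}^nw_ig(\bX_i)^2\int|K_h(\bu-\bX_i)|f_0(\bu)\,d\bu\le BV\|g\|_n^2 .
\]
For $\lambda=\eta/(BV)$, inequality \eqref{eq.mgf} shows that the conditional expectation of $\exp(\lambda[Z(g)-\eta\|g\|_n^2])$ is at most one. By \eqref{eq.max}, the conditional expectation of the maximum is at most $BV\log(N)/\eta$. It remains to take the expectation of $V$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L.norm}]
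Let $g=g_k$ and $\lambda=\eta/B^2$. For each bin with probability $p_j>0$, let $a_j\in[0,1)$ be the conditional mean of $1-e^{-\lambda g(\bX_1)^2}$ given that $\bX_1$ lies in this bin. Given the bin labels of all points, the weights are fixed and the points are independent. Therefore
\[
\E e^{-\lambda n\|g\|_n^2}=\E\prod_j(1-a_j)^{n_j\wedge T}\le\prod_j\E(1-a_j)^{n_j\wedge T}.
\]
The inequality follows from the negative association of multinomial counts \cite{JP}, which gives $\E\prod_ju_j(n_j)\le\prod_j\E u_j(n_j)$ for non-negative, non-increasing functions $u_j$.

Fix $j$. Let $S_i$ count the points $\bX_1,\ldots,\bX_i$ in the bin and set $\mu_i=\E(1-a_j)^{S_i\wedge T}$. Markov's inequality gives $\PP(S_i<T)\ge1-np_j/T\ge1-\eta$. Two non-increasing functions of $S_i$ have non-negative covariance. Hence
\[
\mu_{i+1}=\mu_i-a_jp_j\,\E\big[(1-a_j)^{S_i\wedge T}\1_{\{S_i<T\}}\big]\le\mu_i\big(1-(1-\eta)a_jp_j\big),
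\]
so that $\mu_n\le\exp(-(1-\eta)na_jp_j)$. Since $\lambda g^2\le\eta$,
\[
\sum_ja_jp_j=\int(1-e^{-\lambda g^2})f_0\ge(1-\eta)\lambda\|g\|_P^2 .
\]
Altogether, $\E\exp(\lambda n[(1-\eta)^2\|g\|_P^2-\|g\|_n^2])\le1$, and \eqref{eq.max} gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.approx}]
Let $S$ be a large integer. All implicit constants depend only on the parameters of $\mG$. We call a ReLU network with affine output layer an \emph{$S$-network} if it has depth $O(1)$, $O(1)$ inputs and outputs, $O(S)$ units and non-zero parameters, and parameters of size $S^{O(1)}$. Values can be passed on through the identity $y=\sigma(y)-\sigma(-y)$. Compositions and parallel combinations of $O(1)$ many $S$-networks are thus again $S$-networks. The same holds for linear combinations of $O(S)$ networks of bounded size, if all parameters and coefficients are of size $S^{O(1)}$.

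\medskip
\noindent\textbf{Step 1: Polynomials.}
We use a version of the sawtooth construction in \cite{Yar}. Let $w(x)=x(1-x)$ on $[0,1]$. Let $\iota$ and $z$ be piecewise linear with knots $j/S$ and values $\iota(j/S)=w(j/S)$ and $z(j/S)=j\bmod2$. Both are $S$-networks, and $w=\iota+S^{-2}\,w\circ z$. Applying this identity $k$ times and dropping the last term approximates $w$ within $S^{-2k}$. Rescaling and the identity $4xy=(x+y)^2-(x-y)^2$ then give approximate products. Hence, for any fixed $c$, a polynomial with bounded degree, coefficients and number of variables is approximated by an $S$-network within $S^{-c}$, uniformly over inputs in $[-S^c,S^c]$.

\medskip
\noindent\textbf{Step 2: One H\"older function.}
Let $g\in\mH^\alpha_t([0,1]^t,Q')$ with $Q'=O(1)$. We construct an $S$-network with uniform error $O((S\log S)^{-\alpha/t})$. The function
\[
\varphi(\bu):=\sigma\big(1-\max(0,u_1,\ldots,u_t)+\min(0,u_1,\ldots,u_t)\big)
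\]
is a network of bounded size and vanishes unless $|\bu|_\infty<1$. It equals the length of the set $\{y\in[0,1):\bu+(y,\ldots,y)\in[0,1)^t\}$. Therefore $\sum_{\bj\in\mathbb Z^t}\varphi(\bu-\bj)=1$.

Put $M=\lceil S^{1/t}\rceil$. For $\bj\in\{0,\ldots,M\}^t$, the set $E_\bj=[-1,1]^t\cap([0,M]^t-\bj)$ is one of $3^t$ boxes with integer corners. Taylor expansion at $\bj/M$ gives
\[
g\Big(\frac{\bj+\bu}M\Big)=\sum_{|\bnu|_1<\alpha}c_{\bj,\bnu}\bu^{\bnu}+M^{-\alpha}r_\bj(\bu),\qquad\bu\in E_\bj,
\]
with $|c_{\bj,\bnu}|\le Q'$. The derivatives of $r_\bj$ of order less than $\alpha$ vanish at zero, and those of the highest such order have H\"older constant at most $Q'$. So $r_\bj\in\mH^\alpha_t(E_\bj,Q'')$ with $Q''=O(1)$.

By the theorem of Kolmogorov and Tikhomirov \cite{KT}, for $\eta\le1$ each of these $3^t$ balls contains an $\eta$-net in supremum norm with at most $\exp(C'\eta^{-t/\alpha})$ elements. Take $\eta=(2C'/\log S)^{\alpha/t}$. Together, the nets form a dictionary $\rho_1,\rho_2,\ldots$ with $O(\sqrt S)$ entries. Choose $k_\bj$ such that $\rho_{k_\bj}$ has domain $E_\bj$ and is within $\eta$ of $r_\bj$.

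Let $M'=\lceil\eta^{-1/(\alpha\wedge1)}\rceil$. For an entry $\rho_k$ with domain $E$, define
\[
\wt\rho_k(\bu):=\sum_{\mathbf i\in\mathbb Z^t\cap M'E}\rho_k(\mathbf i/M')\,\varphi(M'\bu-\mathbf i).
\]
This function is within $O(\eta)$ of $\rho_k$ on $E$ and vanishes outside $[-2,2]^t$. With $\mathbf e=(1,0,\ldots,0)$, the function $\Psi(\bv):=\sum_k\wt\rho_k(\bv-4k\mathbf e)$ is a sum of $\sqrt S(\log S)^{O(1)}$ networks of bounded size. It is thus an $S$-network, and $\Psi(\bu+4k\mathbf e)=\wt\rho_k(\bu)$ for $|\bu|_\infty\le1$.

Split $\{0,\ldots,M\}^t$ into its residue classes modulo three, and fix one class $\mJ$. The function
\[
\chi_\bj(\bx):=\sigma(3-2|M\bx-\bj|_\infty)-\sigma(2-2|M\bx-\bj|_\infty)
\]
equals one if $|M\bx-\bj|_\infty\le1$ and zero if $|M\bx-\bj|_\infty\ge3/2$. With all sums running over $\bj\in\mJ$, define the $S$-networks
\begin{align*}
\Phi_\mJ(\bx)&=\sum\varphi(M\bx-\bj),&\bu(\bx)&=M\bx-\sum\bj\,\chi_\bj(\bx),\\
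c_{\bnu}(\bx)&=\sum c_{\bj,\bnu}\chi_\bj(\bx),&k(\bx)&=\sum k_\bj\,\chi_\bj(\bx),
\end{align*}
and set
\[
g_\mJ(\bx):=\Phi_\mJ(\bx)\Big[\sum_{|\bnu|_1<\alpha}c_{\bnu}(\bx)\bu(\bx)^{\bnu}+M^{-\alpha}\Psi\big(\bu(\bx)+4k(\bx)\mathbf e\big)\Big].
\]
Let $\bx\in[0,1]^t$ with $\Phi_\mJ(\bx)\ne0$. Then $|M\bx-\bj|_\infty<1$ for exactly one $\bj\in\mJ$. For this index, $\bu(\bx)=M\bx-\bj\in E_\bj$, $c_{\bnu}(\bx)=c_{\bj,\bnu}$ and $k(\bx)=k_\bj$. It follows that $|g_\mJ-\Phi_\mJ g|\lesssim M^{-\alpha}\eta$ on all of $[0,1]^t$. Since $\sum_\mJ\Phi_\mJ=1$ there,
\[
\Big\|g-\sum_\mJ g_\mJ\Big\|_\infty\lesssim M^{-\alpha}\eta\lesssim(S\log S)^{-\alpha/t}.
\]
The sum $\sum_\mJ g_\mJ$ is a polynomial in $O(1)$ many $S$-networks, each bounded by $S^{O(1)}$ on $[0,1]^t$. Step 1 replaces it by an $S$-network with an additional error of smaller order.

\medskip
\noindent\textbf{Step 3: Compositions.}
Let $g_q\circ\cdots\circ g_0\in\mG$ and let $c$ be a large constant. Every component of $g_i$ is approximated on its domain by an $S$-network within $O((S\log S)^{-\alpha_i/t_i})$. If $b_i-a_i\ge S^{-c}$, this follows from Step 2 after rescaling the domain. Otherwise a constant function suffices. Clip the outputs to $[a_{i+1},b_{i+1}]$, which does not increase the errors, and compose the networks.

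We have $|g_i(\by)-g_i(\by')|_\infty\lesssim|\by-\by'|_\infty^{\alpha_i\wedge1}$. The uniform error $e_i$ after the $i$-th map therefore satisfies
\[
e_i\lesssim e_{i-1}^{\alpha_i\wedge1}+(S\log S)^{-\alpha_i/t_i},\qquad e_{-1}=0 .
\]
By induction, $e_q\lesssim\sum_i(S\log S)^{-\alpha_i^*/t_i}\lesssim(S\log S)^{-\gamma}$. The resulting $S$-network is bounded by $Q\le F$.

\medskip
\noindent\textbf{Step 4: Parameters bounded by one.}
Write the output $y$ as $\sigma(y)-\sigma(-y)$. The network then has $L'=O(1)$ hidden layers, the last one with two units, and no output shift. Let all parameters be bounded by $S^{c'}$ with an integer $c'$. Divide $W_0,\ldots,W_{L'-1}$ by $S^{c'}$ and each $\bv_l$ by $S^{c'l}$. All parameters now lie in $[-1,1]$. By homogeneity of $\sigma$, the values of the last two units are divided by $S^{c'L'}$.

A non-negative value can be multiplied by $S$ with two layers and $2S$ unit weights, by copying it $S$ times and adding the copies. Repeating this $c'L'$ times restores the two values. The depth is now at most a constant $L_0$. Identity layers extend it to any $L\ge L_0$, with two parameters per layer. For a constant $C''$, the network has width at most $C''S$ and at most $C''S+2L$ non-zero parameters. Choose $S=\lfloor s/(2C'')\rfloor$ and fill the layers with inactive units. If $s\ge CL$ with $C$ large enough, the network belongs to $\mF(L,\bp,s,F)$ and has the claimed error.
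\end{proof}

\end{document}
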